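# Counting arithmetic groups with the same profinite completion, with and without the congruence subgroup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiss Behar showed that, with a few exceptions, a higher rank arithmetic group with the congruence subgroup property has non-isomorphic finite index subgroups with isomorphic profinite completions. We remove both hypotheses for all arithmetic groups of Hermitian type in complex dimension at least two. Under the original hypotheses, we determine how fast the number of such subgroups grows with the index. The growth is usually superpolynomial, and for $\mathrm{SL}_n(\mathbb Z)$ we find the exact constant in the exponent.

## 1. Introduction

Throughout, $k$ is a number field of degree $d$, $G$ is a connected, simply connected, absolutely almost simple $k$-group, and $\Gamma\le G(k)$ is an arithmetic subgroup. *Higher rank* means $\sum_{v\mid\infty}\operatorname{rank}_{k_v}G\ge2$. The *congruence subgroup property* (CSP) means that the congruence kernel is finite.

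Let $g_\Gamma(x)$ be the largest size of a family of pairwise non-isomorphic subgroups of $\Gamma$, all of index at most $x$, whose profinite completions are all isomorphic. Put
$$L=\frac{\log x}{\log\log x}.$$

### Previous results

Weiss Behar [WB] assumes higher rank and CSP. He proves that $g_\Gamma$ is unbounded unless $k=\mathbb Q$ and $G$ has type $G_2$, $F_4$ or $E_8$, in which case $g_\Gamma=1$. He also treats $S$-arithmetic groups, but gives no growth rate. Aka [A] proved that only finitely many higher rank arithmetic groups with CSP share a given completion. The papers [KK2, BK, DHZ] study the different problem of non-commensurable lattices with isomorphic completions.

Without CSP, Milne–Suh [MS] and Stover [S1] obtained non-commensurable examples from Galois conjugate Shimura varieties. Stover [S2] found commensurable examples in $\mathrm{PU}(2,1)$ among the fundamental groups of fake projective planes. The hypotheses of [WB] cannot be dropped altogether: by Xu [X], lattices in $\mathrm{PSL}_2(\mathbb C)$ with isomorphic completions are isomorphic.

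### New results

The first theorem assumes neither CSP nor higher rank.

**Theorem A.** *Suppose that the symmetric space of $G(k\otimes\mathbb R)$ is Hermitian of complex dimension at least $2$. Then*
$$\log g_\Gamma(x)\ge\Big(\frac{\log 2}{d\dim G}-o(1)\Big)L .$$
*In particular, $\Gamma$ contains arbitrarily large families of pairwise non-isomorphic finite index subgroups with isomorphic profinite completions.*

This applies to every irreducible lattice in $\mathrm{PSL}_2(\mathbb R)^r$, $r\ge2$. For the cocompact ones CSP is an open problem (see [R]). It also applies to every arithmetic lattice in $\mathrm{PU}(n,1)$, $n\ge2$, including those for which CSP is false [Ka].

The second theorem gives the order of growth under the hypotheses of [WB].

**Theorem B.** *Suppose that $G$ has higher rank and CSP.*

1. *If $G$ is not of type $G_2,F_4,E_8$, then $\log g_\Gamma(x)\asymp L^2$ as $x\to\infty$.*
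2. *If $G$ has type $G_2,F_4$ or $E_8$ and $k\ne\mathbb Q$, then $\log g_\Gamma(x)\asymp L$. If moreover the congruence kernel is trivial, then*
$$\log g_\Gamma(x)\sim\frac{\log d}{m}\,L,\qquad m=5,\ 15,\ 57\ \text{ respectively.}$$

Together with the exceptional case of [WB], this gives a trichotomy. The function $g_\Gamma$ is superpolynomial, or unbounded but subpolynomial, or identically $1$.

**Theorem C.** *Let $\Gamma$ have finite index in $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$. Then $\log g_\Gamma(x)\sim\kappa_nL^2$, where*
$$\kappa_3=\frac{\log3}{9},\qquad \kappa_n=\frac{\log n}{2(n-1)^2}\quad(n\ge4).$$

We do not treat non-Hermitian groups for which CSP is unknown.

The use of conjugate varieties in Theorem A goes back to Serre and to [MS, S1, S2]. Here we use automorphisms of $\mathbb C$ that fix a Shimura variety and permute its covers. The lower bounds in Theorems B and C develop Methods A and C of [WB], with counting arguments of the kind used in subgroup growth [GLP].

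## 2. Preliminaries

Implied constants may depend on $\Gamma$. If $\Gamma'\le\Gamma$ has index $e$, then $g_{\Gamma'}(x)\le g_\Gamma(ex)$. So we may shrink $\Gamma$ when proving lower bounds and enlarge it when proving upper bounds.

Write $\mathbf G=\operatorname{Res}_{k/\mathbb Q}G\subset \mathrm{GL}_{n_0}$. Let $Z$ be its centre and $\mathfrak g$ its Lie algebra over $\mathbb Q$, and put $\mathfrak g_p=\mathfrak g\otimes\mathbb Q_p$. Let $\operatorname{Ad}:\mathbf G\to\mathbf H=\operatorname{Aut}(\mathfrak g)^\circ$ be the adjoint isogeny. We use the following standard facts (see [PR, LS]). The first three hold for all sufficiently large primes $p$.

**(F1)** The group $G_p=\mathbf G(\mathbb Z_p)=\prod_{v\mid p}G(\mathcal O_v)$ is maximal compact in $\mathbf G(\mathbb Q_p)$. It maps onto $\bar G_p=\prod_{v\mid p}G(\mathbb F_v)$ with kernel $G_p^1=\exp(p\mathfrak g(\mathbb Z_p))$. Each $G(\mathbb F_v)$ is quasisimple, with simple quotient $S_v$ of Lie type in characteristic $p$. No proper closed subgroup of $G(\mathcal O_v)$ maps onto $G(\mathbb F_v)$. Consequently $S_v$ is the only simple quotient of $G(\mathcal O_v)$, and $G_p$ is generated by its pro-$p$ subgroups.

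**(F2)** For $v\mid p$, the group $S_v$ is not a section of $\mathrm{GL}_{n_0}(\mathbb F_q)$ for any prime $q\ne p$. This follows from [LP, Theorem 0.2].

**(F3)** The Prüfer rank of $G_p$ and the index $[\operatorname{Aut}(\mathfrak g_p):\operatorname{Ad}\mathbf G(\mathbb Q_p)]$ are bounded independently of $p$. Both are finite for every prime.

**(F4)** *Strong approximation.* If $\mathbf G(\mathbb R)$ is noncompact, then $\mathbf G(\mathbb Q)$ is dense in $\mathbf G(\mathbb A_f)$. The closure of $\Gamma$ is then $\bar\Gamma=\bar\Omega\times\prod_{p>p_0}G_p$ for large $p_0$, with $\bar\Omega$ compact open in $\prod_{p\le p_0}\mathbf G(\mathbb Q_p)$.

**(F5)** *Strong rigidity.* Suppose also that the symmetric space is not the hyperbolic plane. Let $\Delta,\Delta'\le G(k)$ be torsion-free arithmetic groups. Then every isomorphism $\operatorname{Ad}\Delta\to\operatorname{Ad}\Delta'$ is conjugation by an automorphism of the rational Lie algebra $\mathfrak g$.

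For (F5), Mostow–Prasad–Margulis rigidity [Ma] gives an automorphism of the noncompact part of $\mathfrak g\otimes\mathbb R$. On a simple factor it is semilinear for an isomorphism $k_v\to k_w$. This isomorphism preserves $k$, which is the adjoint trace field of both groups [PrR, §2]. The automorphism is then rational by Zariski density.

Facts (F4) and (F5) apply in all three theorems. We enlarge $p_0$ whenever convenient.

We need two estimates on primes. If $P$ consists of the first $t$ primes in a set of positive density, then
$$\sum_{p\in P}\log p\sim t\log t. \tag{1}$$
In the other direction, let $P$ be any set of primes with $\prod_{p\in P}p\le x$. Then $|P|\le(1+o(1))L$. More generally, for uniformly bounded $e_p\ge0$,
$$\prod_{p\in P}p^{e_p}\le e^{O(|P|)}x\quad\Longrightarrow\quad\sum_{p\in P}e_p\le(1+o(1))L. \tag{2}$$
Both upper bounds follow by treating separately the $o(L)$ primes below $\log x/(\log\log x)^2$.

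### Separating isomorphism classes

Let $P$ be a nonempty finite set of primes greater than $p_0$. Put $N=\prod_{p\in P}p$ and $\Gamma(N)=\ker(\Gamma\to\prod_{p\in P}\bar G_p)$. Call a group $\Delta$ with $\Gamma(N)\le\Delta\le\Gamma$ *tame* if its image in $\bar G_p$ has order prime to $p$ for each $p\in P$.

**Lemma 1.** *Let $\Gamma$ be torsion-free. A family of mutually isomorphic groups between $\Gamma(N)$ and $\Gamma$ has at most $N^{O(1)}$ members. If all its members are tame, they lie in $O(1)$ conjugacy classes of $\Gamma$.*

*Proof.* Identify $\Gamma$ with $\operatorname{Ad}\Gamma$. Let $\Delta_p$ be the closure of $\Delta$ in $\mathbf H(\mathbb Q_p)$, and let $\mathcal L_p(\Delta)\subset\mathfrak g_p$ be the $\mathbb Z_p$-lattice spanned by $\log\Delta_p$. Here $\log y=e^{-1}\log y^e$ for sufficiently divisible $e$. Let $\mathcal L\subset\mathfrak g$ be the lattice whose completion is $\mathcal L_p(\Gamma)$ for $p\le p_0$ and $\mathfrak g(\mathbb Z_p)$ for $p>p_0$. Its stabilizer $\mathcal A$ in $\operatorname{Aut}(\mathfrak g)$ is arithmetic and contains $\Gamma$, so $[\mathcal A:\Gamma]<\infty$.

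Fix a member $\Delta$ of the family. By (F5), any other member is $\Delta'=\alpha\Delta\alpha^{-1}$ with $\alpha\in\operatorname{Aut}(\mathfrak g)$. Then $\alpha\mathcal L_p(\Delta)=\mathcal L_p(\Delta')$ for all $p$.

If $p\notin P$, then $\Delta_p=\Delta'_p=\Gamma_p$, so $\alpha$ preserves $\mathcal L\otimes\mathbb Z_p$. For $p>p_0$ this uses that $\operatorname{Ad}G_p^1$ is the largest normal pro-$p$ subgroup of $\Gamma_p$.

If $p\in P$, no element of $\mathrm{GL}_{n_0}(\mathbb F_p)$ has order divisible by $p^2$. Hence
$$p\mathfrak g(\mathbb Z_p)\subset\mathcal L_p(\Delta)\subset\mathfrak g(\mathbb Z_p),$$
with equality on the left if $\Delta$ is tame. The same holds for $\Delta'$.

In the tame case we get $\alpha\in\mathcal A$, so there are at most $[\mathcal A:\Gamma]$ conjugacy classes. In general $N\mathcal L\subset\alpha^{-1}\mathcal L\subset N^{-1}\mathcal L$. This leaves $N^{O(1)}$ possibilities for $\alpha^{-1}\mathcal L$, hence for the coset $\mathcal A\alpha$, hence for $\Gamma(N)\alpha$. The last coset determines $\Delta'$. ∎

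## 3. Proof of Theorem A

### Conjugate covers

The hypothesis gives a Shimura datum $(\mathbf H,\mathcal X)$, with a component $\mathcal X^+$ equal to the symmetric space. For a neat compact open subgroup $U\le\mathbf H(\mathbb A_f)$, put
$$\mathrm{Sh}_U=\mathbf H(\mathbb Q)\backslash\mathcal X\times\mathbf H(\mathbb A_f)/U .$$
Choose a special point $z_0\in\mathcal X^+$, with maximal $\mathbb Q$-torus $T\subset\mathbf H$ and cocharacter $\mu\in X_*(T)$. The cocharacter $\mu$ is nonzero and minuscule, so it does not lie in the coroot lattice.

We use the existence of canonical models, due to Shimura, Deligne, Borovoi and Milne, in the following form [Mi, §§12–14]. Let $F\subset\mathbb C$ be a number field splitting $T$. The varieties $\mathrm{Sh}_U$ and the finite étale maps between them have compatible models over $F$, and the points $[z_0,u]$ are algebraic. For every finite idele $s$ of $F$ there is $\sigma\in\operatorname{Aut}(\mathbb C/F)$ such that, at every level,
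$$\sigma[z_0,u]=[z_0,r(s)u],\qquad r(s)=N_{F/\mathbb Q}(\mu(s))\in T(\mathbb A_f). \tag{3}$$

Fix a neat $U$. Shrink $\Gamma$ so that it is torsion-free and $\operatorname{Ad}\Gamma\subset U$, and identify it with $\operatorname{Ad}\Gamma$. We may assume $U=U_0\times\prod_{p>p_0}\mathbf H(\mathbb Z_p)$.

The manifold $Y=\Gamma\backslash\mathcal X^+$ is a finite cover of a component of $\mathrm{Sh}_U$. By the Riemann existence theorem this cover is algebraic, and finite étale covers descend from $\mathbb C$ to $\overline{\mathbb Q}$. Enlarge $F$ so that $Y$, the map $Y\to\mathrm{Sh}_U$ and the point $y=\Gamma z_0$ are defined over $F$. This does not require $\Gamma$ to be a congruence subgroup.

**Lemma 2.** *Let $U'\le U$ be open and suppose $a=r(s)\in U$. Then $\Gamma\cap U'$ and $\Gamma\cap aU'a^{-1}$ have isomorphic profinite completions.*

*Proof.* The cover $Y'=Y\times_{\mathrm{Sh}_U}\mathrm{Sh}_{U'}$ of $Y$ is defined over $F$. For $u\in U$, the map $z\mapsto(\Gamma z,[z,u])$ lifts the universal covering $\mathcal X^+\to Y$, so its image is a component $Y_u$ of $Y'$. Since $\mathbf H(\mathbb Q)\cap U$ acts freely on $\mathcal X$,
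$$Y_u=(\Gamma\cap uU'u^{-1})\backslash\mathcal X^+.$$
By (3), $\sigma$ sends $(y,[z_0,1])\in Y_1$ to $(y,[z_0,a])\in Y_a$. Thus $Y_1$ and $Y_a$ are isomorphic as abstract schemes. Their étale fundamental groups are the two profinite completions. ∎

### Local subgroups that are moved

Choose a finite subgroup $\Phi\le\mathbf G(\overline{\mathbb Q})$ that contains $Z$ and has finite normalizer $\Psi$. For example, take the group generated by the $3|Z|$-torsion of a maximal torus and Tits' finite lift of the Weyl group. No root is trivial on this torsion subgroup, and the Weyl group fixes no nonzero vector of the Cartan subalgebra. So $\Phi$ has finite centralizer, and hence finite normalizer.

Enlarge $F$ so that it contains the $|Z|$-th roots of unity and $\Psi\subset\mathbf G(F)$. Lemma 2 remains valid. Let $p$ be a large prime that splits completely in $F$, and choose a place $w\mid p$, so that $F\subset F_w=\mathbb Q_p$. Then $\Psi\subset G_p$ and $p\nmid|\Phi|$. Put
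$$B_p=\operatorname{Ad}(\Phi G_p^1),\qquad a_p=\mu(\zeta)\in\mathbf H(\mathbb Z_p),$$
where $\zeta\in\mathbb Z_p^\times$ has order $p-1$. Note that $a_p=r(s)$ for the idele $s$ equal to $\zeta$ at $w$ and to $1$ elsewhere.

**Lemma 3.** *The groups $B_p$ and $a_pB_pa_p^{-1}$ are not conjugate under $\mathbf G(\mathbb Q_p)$.*

*Proof.* Suppose $h\in\mathbf H(\mathbb Q_p)$ normalizes $B_p$. By the Schur–Zassenhaus theorem, some element of $B_ph$ normalizes $\operatorname{Ad}\Phi$. As $Z\subset\Phi$, that element lies in $\operatorname{Ad}\Psi$. So the normalizer of $B_p$ lies in $\operatorname{Ad}\mathbf G(\mathbb Q_p)$, and it suffices to show that $a_p\notin\operatorname{Ad}\mathbf G(\mathbb Q_p)$.

A preimage of $a_p$ would lie in $\tilde T(\mathbb Q_p)$, where $\tilde T=\operatorname{Ad}^{-1}T$. Both tori split over $\mathbb Q_p$, so
$$T(\mathbb Q_p)/\operatorname{Ad}\tilde T(\mathbb Q_p)=\Pi\otimes\mathbb Q_p^\times,\qquad \Pi=X_*(T)/X_*(\tilde T).$$
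The class of $a_p$ is $[\mu]\otimes\zeta$. It is nonzero, because $[\mu]\ne0$, the order $|\Pi|=|Z|$ divides $p-1$, and $\langle\zeta\rangle$ is a direct factor of $\mathbb Q_p^\times$. ∎

Let $P$ consist of the first $t$ such primes. Let $U'$ be obtained from $U$ by replacing the factor at each $p\in P$ by $B_p$. For $I\subset P$ put
$$a_I=\prod_{p\in I}a_p,\qquad\Delta_I=\Gamma\cap a_IU'a_I^{-1}.$$
By Lemma 2, these $2^t$ groups have isomorphic profinite completions. They contain $\Gamma(N)$ and are tame.

By (F4), the closure of $\Delta_I$ at $p\in P$ is $a_pB_pa_p^{-1}$ if $p\in I$, and $B_p$ otherwise. By Lemma 3, no two of the $\Delta_I$ are conjugate in $\Gamma$. By Lemma 1, they represent $\gg2^t$ isomorphism classes.

By Chebotarev's theorem and (1), their indices are at most $\exp((d\dim G+o(1))\,t\log t)$. We may therefore take $t\sim L/(d\dim G)$. This proves Theorem A. ∎

## 4. The lower bounds in Theorems B and C

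From now on $G$ has higher rank and CSP. For large $p_0$,
$$\widehat\Gamma=\Omega\times\prod_{p>p_0}G_p, \tag{4}$$
where $\Omega$ maps onto $\bar\Omega$ with finite kernel. Indeed, choose an open normal subgroup of $\widehat\Gamma$ that injects into $\bar\Gamma$. Its image contains $\prod_{p>p_0}G_p$ for large $p_0$, so this product lifts to a normal subgroup of $\widehat\Gamma$. The full preimage $\Omega$ of $\bar\Omega$ is a normal complement.

Open subgroups $K\le\widehat\Gamma$ correspond bijectively to finite index subgroups $\Gamma\cap K$, and the completion of $\Gamma\cap K$ is $K$. In this section $\Gamma$ is torsion-free, and $P$ consists of the first $t$ primes above $p_0$ of a specified kind.

**Theorem B(1).** Fix a prime $\ell$ dividing $|Z|$. Use primes that split completely in a number field over which all points of $Z$ are rational. Then $\prod_{p\in P}Z(\mathbb Q_p)$ contains $(\mathbb Z/\ell)^t$, which has at least $\ell^{\lfloor t^2/4\rfloor}$ subspaces $A$ of dimension $\lfloor t/2\rfloor$.

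The open subgroups $\widehat{\Gamma(N)}\times A$ are distinct and mutually isomorphic. Their indices are $e^{O(t\log t)}$, so we may take $t\gg L$. By Lemma 1, their intersections with $\Gamma$ represent at least $\ell^{\lfloor t^2/4\rfloor}e^{-O(t\log t)}$ isomorphism classes. Hence $\log g_\Gamma(x)\gg L^2$.

**Theorem B(2).** Use primes that split completely in $k$. For $v\mid p$, each $G(\mathcal O_v)$ is the same Chevalley group over $\mathbb Z_p$. Fix a type of parabolic subgroup of codimension $m$. For each $p\in P$ choose one place $v_p\mid p$, and replace the factor $G(\mathcal O_{v_p})$ in (4) by the preimage of that parabolic subgroup. This gives $d^t$ mutually isomorphic open subgroups of index $\exp((m+o(1))t\log t)$.

By (F5), an isomorphism between two of the corresponding subgroups of $\Gamma$ comes from an automorphism of $\mathfrak g$. This automorphism is semilinear for some $\tau\in\operatorname{Aut}(k)$. The place $v_p$ is the only place over $p$ at which the closure is not maximal compact. So $\tau$ carries one choice of places to the other.

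There are therefore at least $d^{t-1}$ isomorphism classes, and $\log g_\Gamma(x)\ge(\frac{\log d}m-o(1))L$.

**Theorem C.** Use primes $p\equiv1+n\pmod{n^2}$. For these, $\mathbb F_p^\times=\mu_n\times(\mathbb F_p^\times)^n$. For $b$ of the primes in $P$, let $M_p\le\mathrm{SL}_n(\mathbb Z_p)$ be the preimage of the upper triangular group. For the others, let it be the preimage of the stabilizer of the first coordinate line.

Let $M_p^0\le M_p$ consist of the elements whose $(1,1)$ entry is an $n$-th power modulo $p$. Then $M_p=M_p^0\times\mu_n(\mathbb Z_p)$. In the triangular case, the diagonal entries in positions $2,\dots,n-1$ give a surjection $M_p^0\to(\mathbb Z/n)^{n-2}$. So there are at least $n^{(n-2)bt}$ continuous homomorphisms
$$\nu:\prod_{p\in P}M_p^0\longrightarrow\prod_{p\in P}\mu_n(\mathbb Z_p).$$

In (4), replace $\prod_{p\in P}G_p$ by the graph $\{y\,\nu(y)\}$. The resulting open subgroups are distinct, mutually isomorphic, and contain $\Gamma(N)$. By Lemma 1 they give at least $n^{(n-2)bt}e^{-O(t\log t)}$ isomorphism classes. The logarithm of their index is at most
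$$(1+o(1))\Big((n-1)(t-b)+\binom n2b\Big)\log t .$$

For $n=3$ take $b=t$, which allows $t\sim L/3$. For $n\ge4$ take $b=\lfloor2t/(n-2)\rfloor\le t$, which allows $t\sim L/(2n-2)$. In both cases $\log g_\Gamma(x)\ge(\kappa_n-o(1))L^2$.

## 5. The upper bounds in Theorem B

Enlarge $\Gamma$ so that $\bar\Gamma\supset Z(\mathbb A_f)$ and $\Gamma=\mathbf G(\mathbb Q)\cap\bar\Gamma$. Let $\phi:\widehat\Gamma\to\mathbf H(\mathbb A_f)$ be the natural map. Its kernel is
$$D=D_0\times\prod_{p>p_0}Z(\mathbb Q_p),\qquad D_0\le\Omega\text{ finite}.$$
Take $p_0$ larger than the exponent $e$ of $D$. By (F2), and since $\Omega$ is virtually pronilpotent, we may also arrange that no $S_v$ with $v\mid p>p_0$ is a section of $\Omega$.

For open $K\le\widehat\Gamma$, put $P(K)=\{p>p_0:G_p\not\subset K\}$.

**Lemma 4.** *Let $v\mid p>p_0$. If the image of $K$ in $\bar G_p$ contains $G(\mathbb F_v)$, then $K\supset G(\mathcal O_v)$. Consequently $\prod_{p\in P(K)}p\le[\widehat\Gamma:K]$.*

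*Proof.* Let $K_1$ be the preimage of $G(\mathbb F_v)$ in $K$. It lies in $G(\mathcal O_v)\times W$, where $W$ is the product of $\Omega$, the $G_q$ with $q\ne p$, and a pro-$p$ group. By (F1), $K_1$ projects onto $G(\mathcal O_v)$. By Goursat's lemma, $G(\mathcal O_v)/(K_1\cap G(\mathcal O_v))$ is a section of $W$. If it were nontrivial it would map onto $S_v$, which is not a section of $W$.

It follows that $K$ has proper image in $\bar G_p$ for each $p\in P(K)$. This image has index at least $p$, because $\bar G_p$ is generated by $p$-elements. ∎

The next lemma is a variant of adelic superrigidity [KK1].

**Lemma 5.** *Let $K,K'\le\widehat\Gamma$ be isomorphic open subgroups. Then $\phi(K')=\alpha\phi(K)\alpha^{-1}$ for some $\alpha\in\prod_p\operatorname{Aut}(\mathfrak g_p)$ with $\alpha_p=1$ for all $p>p_0$ outside $P(K)$.*

*Proof.* A compact open subgroup of $\mathbf H(\mathbb Q_q)$ has no nontrivial finite normal subgroup. It therefore has no nontrivial closed normal subgroup that has finite exponent, or that is pro-$p$ with $p\ne q$.

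Thus $K\cap D$ is the largest closed normal subgroup of finite exponent in $K$, and likewise for $K'$. We obtain an isomorphism $\theta:\phi(K)\to\phi(K')$.

For the same reason, the largest normal pro-$p$ subgroups of $\phi(K)$ and $\phi(K')$ lie in the factor $\mathbf H(\mathbb Q_p)$. They are open in that factor, since $K$ and $K'$ are open. The restriction of $\theta$ to them is analytic. Let $\alpha_p\in\operatorname{Aut}(\mathfrak g_p)$ be its derivative. Differentiating conjugation by $y\in\phi(K)$ gives $\theta(y)_p=\alpha_py_p\alpha_p^{-1}$.

If $p>p_0$ and $p\notin P(K)$, then $\operatorname{Ad}G_p$ is a direct factor of $\phi(K)$. The automorphism of $\mathbf G(\mathbb Q_p)$ induced by $\alpha_p$ maps $G_p$ into $G_p$, hence onto $G_p$ by maximality. So $\alpha_p$ may be replaced by $1$. ∎

For an open subgroup $M\supset D$, let $\mathcal S(M)$ be the set of open subgroups $K$ with $KD=M$.

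**Proposition 6.** *We have $g_\Gamma(x)\le e^{O(L)}\max_M|\mathcal S(M)|$, where $M\supset D$ ranges over open subgroups of index at most $x$. Moreover, $P(K)=P(M)$ for every $K\in\mathcal S(M)$.*

*Proof.* Let $(\Delta_i)$ be a family as in the definition of $g_\Gamma(x)$, and put $B_i=\phi(\widehat\Delta_i)$. By Lemma 4, $|P(\widehat\Delta_1)|=O(L)$. By Lemma 5 and (F3), the $B_i$ lie in $e^{O(L)}$ classes under conjugation by $\mathbf G(\mathbb A_f)$. Since $\mathbf G(\mathbb A_f)=\mathbf G(\mathbb Q)\bar\Delta_j$, two of them in the same class are conjugate under $\mathbf G(\mathbb Q)$.

Fix $i$, and suppose that $\gamma\in\mathbf G(\mathbb Q)$ conjugates $B_j$ to $B_i$. Our choice of $\Gamma$ gives $\gamma\Delta_j\gamma^{-1}\subset\Gamma$. The closure of this finite index subgroup in $\widehat\Gamma$ belongs to $\mathcal S(\widehat\Delta_iD)$. Distinct $j$ give distinct closures, since the $\Delta_j$ are non-isomorphic. This proves the bound.

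Now let $K\in\mathcal S(M)$, and let $p>p_0$ satisfy $G_p\subset M$. For $y\in G_p$ there is $z\in D$ with $yz\in K$. As $y$ and $z$ commute, $y^e\in K$. Since $p\nmid e$, the group $K$ contains all pro-$p$ subgroups of $G_p$, and hence $G_p$. So $P(K)\subset P(M)$. The reverse inclusion is clear. ∎

### The orders of growth

To bound $|\mathcal S(M)|$, we may divide out the factors $G_p$ with $p\notin P(M)$. The remaining group $\Omega\times\prod_{p\in P(M)}G_p$ has Prüfer rank $O(L)$ by (F3). Let $D'$ be the image of $D$ in it, and fix $O(L)$ generators $y_i$ of the image of $M$.

In this quotient, each $K\in\mathcal S(M)$ is generated by elements $y_iz_i$ with $z_i\in D'$, together with $O(L)$ generators of $K\cap D'$. Therefore
$$|\mathcal S(M)|\le|D'|^{O(L)}.$$
In general $|D'|=e^{O(L)}$, so $\log g_\Gamma(x)=O(L^2)$. In types $G_2,F_4,E_8$ we have $Z=1$ and $|D'|=O(1)$, so $\log g_\Gamma(x)=O(L)$.

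### The constant in Theorem B(2)

Suppose that $Z$ and the congruence kernel are trivial, so that $D=1$. Let $K=\widehat\Delta_1$, and for $p>p_0$ put $J_p=\{v\mid p:G(\mathcal O_v)\not\subset K\}$. Using Chevalley models,
$$\operatorname{Aut}(\mathfrak g_p)=\mathbf G(\mathbb Q_p)\rtimes\operatorname{Aut}_{\mathbb Q_p}(k\otimes\mathbb Q_p).$$
The effect on $K$ of an element of the second factor depends only on its restrictions to the fields $k_v$, $v\in J_p$. There are at most $d$ choices for each restriction. Since $|\mathcal S(M)|=1$ here, the proof of Proposition 6 bounds the size of the family by $O(d^{\sum_p|J_p|})$.

By (2), it now suffices to prove that the image $X$ of $K$ in $\prod_{v\in J_p}S_v$ has index at least $p^{m|J_p|}$. For large $p$, every proper subgroup of $S_v$ has index at least $p^m$ [V], and $|S_v|\ge p^{2m}$. By Lemma 4, $X$ contains no factor $S_v$.

Let $R_v=\ker(X\to S_v)$. Let $J'$ be the set of $v$ for which this map is onto, and let $J''=J_p\setminus J'$. For $v\in J'$, the group $\bigcap_{w\ne v}R_w=X\cap S_v$ is a proper normal subgroup of $S_v$, so it is trivial. Since $X/R_v$ is nonabelian simple, taking iterated commutators shows that $R_w\subset R_v$ for some $w\ne v$.

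Choose $I\subset J'$ minimal such that $X$ embeds in the product over $I\cup J''$. For $v\in I$, minimality forces the above $w$ to lie in $J'\setminus I$, and then $R_w=R_v$. The $R_v$ with $v\in I$ are distinct, so $|J'\setminus I|\ge|J'|/2$. Hence the index of $X$ is at least
$$p^{m|J''|}\,p^{2m|J'\setminus I|}\ge p^{m|J_p|}.$$
This completes the proof of Theorem B. ∎

## 6. The upper bound in Theorem C

For a finite or finitely generated profinite group $X$ and an integer $s>1$, put
$$h_s(X)=\frac{\operatorname{length}\operatorname{Hom}(X,\mathbb Z/s)}{\operatorname{length}\mathbb Z/s},\qquad\rho_s(X)=h_s(X)+1,$$
where length means composition length. The function $h_s$ is subadditive in extensions, and is at most the number of generators. Call $s$ *good* if it is an odd prime or twice a prime. Thus $4$ is good and $2$ is not.

### Subgroups of finite special linear groups

Let $p\nmid s$. Suppose that a finite group $X\le\mathrm{SL}_r$, over a field of characteristic $p$, preserves a subspace of dimension $r_1$ and codimension $r_2$. The parabolic subgroup containing $X$ has a normal series with factors its unipotent radical, $\mathrm{SL}_{r_1}$, $\mathrm{SL}_{r_2}$ and $\mathbb G_m$. The induced factors of $X$ are a $p$-group, groups $X_i\le\mathrm{SL}_{r_i}$, and a cyclic group. Hence
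$$\rho_s(X)\le\rho_s(X_1)+\rho_s(X_2). \tag{5}$$
If the field is $\mathbb F_p$, then also
$$[\mathrm{SL}_r(\mathbb F_p):X]\ge p^{r_1r_2}\,[\mathrm{SL}_{r_1}(\mathbb F_p):X_1]\,[\mathrm{SL}_{r_2}(\mathbb F_p):X_2]. \tag{6}$$

The next lemma is a determinant one variant of Isaacs' bounds for linear groups of prime power order [I].

**Lemma 7.** *Let $X\le\mathrm{SL}_r(\overline{\mathbb F}_p)$ be finite and $p\nmid s$. Then $\rho_s(X)\le r$ if $s$ is good, and $\rho_s(X)\le3r/2$ if $s=2$.*

*Proof.* We use induction on $r$, the case $r=1$ being trivial. A minimal subgroup $Y$ with $Y[X,X]=X$ is abelian modulo its Frattini subgroup, hence nilpotent. Also $h_s(X)\le h_s(Y)$. So we may assume that $X$ is nilpotent and, by (5), irreducible.

Then $p\nmid|X|$, and the representation is a tensor product of irreducible representations of the Sylow subgroups. The factor for the Sylow $\ell$-subgroup $Q$ is faithful, and its degree is the $\ell$-part $r_\ell$ of $r$. It has determinant one because $\ell\nmid r/r_\ell$. In particular $Q=1$ if $r_\ell=1$. We claim that if $r_\ell>1$, then
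$$\operatorname{length}\operatorname{Hom}(Q,\mathbb Z/\ell^i)\le\frac{2r_\ell}{\ell}+i\Big(\frac{r_\ell}{\ell}-1\Big). \tag{7}$$

The representation of $Q$ is monomial. Let $A$ be the diagonal subgroup of $Q$, so that $Q/A$ is a transitive permutation group of degree $r_\ell$. By Kovács–Praeger [KP], the abelianization of an $\ell$-group of that degree has order at most $\ell^{r_\ell/\ell}$. Choose a central element $c\in Q/A$ of order $\ell$. It has no fixed points, so it has $r_\ell/\ell$ cycles.

Let $E\subset\mathbb Q_\ell^{r_\ell}$ be the subspace with coordinate sum zero. The diagonal matrices of $\ell$-power order and determinant one form the module $E/(E\cap\mathbb Z_\ell^{r_\ell})$. So $A$ is a quotient of a $c$-stable lattice $\Lambda\subset E$.

The fixed sublattice $\Lambda^c$ has rank $r_\ell/\ell-1$. The quotient $\Lambda/\Lambda^c$ is free of rank $r_\ell/\ell$ over $\mathbb Z_\ell[\zeta_\ell]$, so its $c$-coinvariants have length $r_\ell/\ell$. The group of $c$-invariant homomorphisms $A\to\mathbb Z/\ell^i$ therefore has length at most $i(r_\ell/\ell-1)+r_\ell/\ell$. Adding the contribution of $Q/A$ proves (7).

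From (7) we get $h_2\le3r_2/2-1$ and $h_4\le r_2-1$, and $h_\ell\le r_\ell-1$ for odd $\ell$. Finally, for odd $\ell$ and $r\ge2$,
$$2h_{2\ell}=h_2+h_\ell\le\tfrac32r_2+r_\ell-2\le2r-2.\qquad∎$$

We also use the following consequence of the known subgroup structure of the classical groups.

**(F6)** For fixed $r$ and large $p$, a proper irreducible subgroup of $\mathrm{SL}_r(\mathbb F_p)$ either has index $\gg p^{r^2/2}$, or has $\mathrm{Sp}_r(\mathbb F_p)$, $r\ge4$, as a normal subgroup with cyclic quotient of bounded order.

Indeed, apart from the normalizer of $\mathrm{Sp}_r$, the irreducible maximal subgroups have order $O(p^{r^2/2-1})$. For Aschbacher's geometric classes this is read from [KL, Chapter 4]. For the remaining class it follows from Liebeck's bound $O(p^{3r})$ [Li] when $r\ge7$, and from the tables of [BHR] when $r\le6$. Finally, proper subgroups of $\mathrm{Sp}_r(\mathbb F_p)$ have index at least $p^{r-1}$ [KL, Table 5.2.A], and $r(r-1)/2-1+(r-1)\ge r^2/2$ for $r\ge4$.

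**Lemma 8.** *Let $n\ge3$, let $p$ be large, and let $X<\mathrm{SL}_n(\mathbb F_p)$ be proper. For each good $s\mid n$, the index of $X$ is $\gg p^{(n-1)(h_s(X)+1)/2}$. If $n$ is even, the index is also $\gg p^{(n-1)(h_2(X)+2)/3}$.*

*Proof.* Apply (5) and (6) repeatedly. We obtain $n=\sum n_i$ and irreducible groups $X_i\le\mathrm{SL}_{n_i}(\mathbb F_p)$ such that $\rho_s(X)\le\sum\rho_s(X_i)$ and
$$[\mathrm{SL}_n(\mathbb F_p):X]\ge\prod_ip^{n_i(n-n_i)/2}\,[\mathrm{SL}_{n_i}(\mathbb F_p):X_i].$$
By (F6), the $i$-th factor is $\gg p^{b_i}$, with $b_i$ as in the table. The last row uses Lemma 7.

| $X_i$ | $b_i$ | $\rho_s(X_i)$, $s$ good | $\rho_2(X_i)$ |
|---|---|---|---|
| $\mathrm{SL}_{n_i}$, with $1\le n_i<n$ | $n_i(n-n_i)/2$ | $1$ | $1$ |
| symplectic, with $n_i\ge4$ | $n_i(n-1)/2-1$ | $\le2$ | $\le2$ |
| other | $n_in/2$ | $\le n_i$ | $\le3n_i/2$ |

In each row $2b_i\ge(n-1)\rho_s(X_i)$ for good $s$. This proves the first bound.

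For the second bound we have $n\ge4$. Put $\epsilon_i=3b_i/(n-1)-\rho_2(X_i)$. It suffices to show $\sum\epsilon_i\ge1$.

If some $X_i$ is $\mathrm{SL}_{n-1}$, there are two blocks and each has $\epsilon_i=1/2$. Otherwise every block has $\epsilon_i\ge n_i/n$, as follows. In the first row, $\epsilon_i=1/2$ if $n_i=1$, and $\epsilon_i\ge1$ if $2\le n_i\le n-2$. In the second row $\epsilon_i\ge1$. In the third row $\epsilon_i\ge3n_i/(2n-2)$. ∎

### Counting

We may take $\Gamma=\mathrm{SL}_n(\mathbb Z)$. Then $\widehat\Gamma=\prod_p\mathrm{SL}_n(\mathbb Z_p)$ by [BMS], and $D=\prod_p\mu_n(\mathbb Z_p)$ is central. Let $M\supset D$ be open of index at most $x$. By Proposition 6 it suffices to prove, uniformly in $M$, that
$$\log|\mathcal S(M)|\le(\kappa_n+o(1))L^2.$$

Put $P=P(M)$, and let $t$ be $|P|$ plus the number of primes up to $p_0$. Let $\bar M$ be the image of $M$ in $\prod_{p\in P}\bar G_p$. Let $X_p\le\bar G_p$ be the projection of the group of elements of $\bar M$ that are trivial at all smaller primes. Each $X_p$ is proper by Lemma 4. Moreover $|\bar M|=\prod|X_p|$, so $\prod[\bar G_p:X_p]\le x$.

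For $s\mid n$, subadditivity gives
$$h_s(M)\le\sum_{p\in P}h_s(X_p)+O(1). \tag{8}$$
Here $\Omega$ contributes $O(1)$ because it has finite rank. The pro-$p$ kernels and the perfect factors $G_p$, $p\notin P$, contribute nothing.

Fix $\varepsilon>0$ and put $\lambda=(1+\varepsilon)L/(n-1)$. For large $x$, Lemma 8, (2) and (8) give
$$h_s(M)\le2\lambda-t\quad(s\mid n\text{ good}),\qquad h_2(M)\le3\lambda-2t\quad(n\text{ even}). \tag{9}$$

Let $V=\operatorname{Hom}(M,\mathbb Z/n)$. For each prime power $q=\ell^i>1$ dividing $n$, put $R_q=\dim_{\mathbb F_\ell}\ell^{i-1}V/\ell^iV$. These numbers are nonincreasing in $i$, and $h_s(M)$ is the average of the $R_q$ with $q\mid s$. So (9) implies
$$R_q\le2\lambda-t\qquad(q\ne2), \tag{10}$$
and, when $n$ is even,
$$R_2+R_q\le2(2\lambda-t)\quad(q\ne2),\qquad R_2\le3\lambda-2t. \tag{11}$$

Every $K\in\mathcal S(M)$ is normal in $M$. By Proposition 6, $M/K$ is a quotient of a product of $t$ groups $\mu_n(\mathbb Z_p)$. So $K$ is determined by its annihilator $Y\le V$, and $Y$ has at most $t$ generators.

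The isomorphism type of $Y$ is given by the numbers $u_q=\dim\ell^{i-1}Y/\ell^iY\le t$. We have
$$|\operatorname{Hom}(Y,V)|=\prod_q\ell^{u_qR_q},\qquad|\operatorname{Aut}Y|\gg|\operatorname{End}Y|=\prod_q\ell^{u_q^2}.$$
The inequality holds because $\operatorname{End}Y$ modulo its radical is a product of boundedly many matrix algebras over finite fields. The number of subgroups of a given type is at most $|\operatorname{Hom}(Y,V)|/|\operatorname{Aut}Y|$, and there are $(t+1)^{O(1)}$ types. Hence
$$\log|\mathcal S(M)|\le\sum_{q=\ell^i\mid n}f(R_q)\log\ell+O(L),\qquad f(R)=\max_{0\le u\le t}u(R-u). \tag{12}$$
The weights $\log\ell$ in (12) sum to $\log n$. The function $f$ is convex and nondecreasing. Using $u\le t$, we find
$$f(2\lambda-t)\le\frac{\lambda^2}2,\qquad f(3\lambda-2t)\le\frac{3\lambda^2}4,\qquad f(R)\le\frac{R^2}4 .$$

**The case $n\ge4$.** We show that the sum in (12) is at most $\frac12\lambda^2\log n$. This is immediate from (10) if $n$ is odd, or if $R_2\le2\lambda-t$.

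Otherwise write $R_2=2\lambda-t+\delta$. By (11), $0<\delta\le\lambda-t$, and $R_q\le2\lambda-t-\delta$ for all $q\ne2$. The function $f(2\lambda-t+\delta)+f(2\lambda-t-\delta)$ is even and convex in $\delta$, so it is largest at $\delta=\lambda-t$. Hence
$$f(R_2)+f(R_q)\le f(3\lambda-2t)+f(\lambda)\le\lambda^2\qquad(q\ne2).$$
So if $f(R_2)$ exceeds $\lambda^2/2$, every other $f(R_q)$ falls short of $\lambda^2/2$ by at least as much. The other terms have total weight $\log(n/2)\ge\log2$, and the bound follows.

**The case $n=3$.** Lemma 7 and (8) give $R_3\le2t+O(1)$. With (10), this yields $R_3\le4\lambda/3+O(1)$. So the sum in (12) is at most $\frac49\lambda^2\log3+O(L)$.

Letting $\varepsilon\to0$ gives the constant $\kappa_n$ in both cases. Together with §4, this proves Theorem C. ∎
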